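\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ord}{{\rm ord}_U}

\begin{document}

\title{Band surgery, torsion order and alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Li proved that framed instanton homology and Heegaard Floer homology have the same dimension for non-zero surgeries on alternating knots of bridge index at most $3$. We give a shorter proof, which applies to every alternating knot. We resolve crossings one at a time. Undoing a resolution raises the instanton torsion order by at most one, and the mod $2$ grading forbids the value two, so the torsion order never exceeds one. The argument needs neither maps for knot cobordisms nor the connected sum formula for $KHI^-$.
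\end{abstract}

\maketitle

\section{Introduction}

In Heegaard Floer theory, surgeries on an alternating knot are easy to compute, because the Maslov grading forces all differentials in the knot Floer complex to have length one \cite{OS03,Pet13}. A conjecture of Kronheimer and Mrowka \cite{KM10a} predicts the same answer for the framed instanton homology $I^\sharp$. In instanton theory, however, the counterpart of the Maslov grading is only known modulo $2$. It excludes differentials of even length, but not those of length $3,5,\dots$. Li and Ye confirmed the prediction for alternating knots of genus one \cite{LY21b} and for a family of pretzel knots \cite{LY22b}. Ghosh and Li \cite[Theorem 1.4]{GL23} confirmed it for alternating knots of bridge index at most $3$. In this paper we give a simpler proof of their theorem, in which the bridge index plays no role.

\begin{thm}\label{thm: main}
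For every alternating knot $K\subset S^3$ and every non-zero $r\in\mathbb{Q}$,
$$\dim_{\C}I^{\sharp}(S^3_r(K))={\rm rk}_{\Z_2}\widehat{HF}(S^3_r(K)).$$
\end{thm}

\begin{rem}
Write $r=p/q$ in lowest terms with $q>0$. Let $\tau=-\sigma(K)/2$, and let $\epsilon\in\{-1,0,1\}$ be its sign. By the known Heegaard Floer computation, the common value is
$$|p-q(2\tau-\epsilon)|+q\Big(\frac{\det(K)-1}{2}+|\tau|-|\epsilon|\Big).$$
\end{rem}

The minus version $KHI^-(Y,K)$ of instanton knot homology \cite{Li21b} is a module over $\C[U]$. The \emph{torsion order} $\ord(Y,K)$ is the least $k\geq0$ such that $U^k$ annihilates its torsion submodule. We omit $Y$ when $Y=S^3$. To pass from knots to surgeries we use the same result of Li and Ye as \cite{GL23} does.

\begin{prop}[{\cite[Section 6]{LY22b}}]\label{prop: LY}
If $K\subset S^3$ is alternating and $\ord(K)\leq 1$, then the equality in Theorem \ref{thm: main} holds for every non-zero $r\in\mathbb{Q}$.
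\end{prop}

Li and Ye express the answer in terms of the Alexander polynomial and the instanton tau invariant, and the latter equals $-\sigma/2$ for alternating knots \cite{BS21,GLW24}. Our task is therefore the following.

\begin{thm}\label{thm: torsion}
Every alternating knot $K\subset S^3$ satisfies $\ord(K)\leq1$.
\end{thm}

Ghosh and Li obtain this for bridge index at most $3$ from the inequality $\ord(K)\leq{\rm br}(K)-1$, followed by one application of parity. For the inequality they construct functorial maps for decorated knot cobordisms, prove a tube attachment lemma using the homology of Borromean knots and its $H_1$-action, and apply the connected sum formula of Ghosh and Zemke \cite{GZ23}. We instead apply parity \emph{after every single band}. Zero-surgeries on circles around suitable crossings of $K$ give manifolds $Y_0=S^3,Y_1,\dots,Y_{2g}$, each containing $K$, with three properties:
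\begin{enumerate}[(1)]
\item $\ord(Y_j,K)\leq\ord(Y_{j+1},K)+1$ for $j<2g$;
\item $\ord(Y_j,K)\neq2$ for all $j$;
\item $\ord(Y_{2g},K)=0$.
\end{enumerate}
Theorem \ref{thm: torsion} follows by descending induction. Item (1) comes from attaching two $2$-handles in either order. Items (2) and (3) come from comparing a dimension with an Euler characteristic.

The individual steps have precedents. Item (1) is a one-band analogue of the inequalities of Juh\'asz, Miller, and Zemke \cite{JMZ20}. The idea of producing $U$ from a connected sum with the Borromean knot is due to Ghosh and Li, and the parity argument for knots in $S^3$ is \cite[Lemma 2.4]{GL23}. Li and Ye \cite[Section 6]{LY22b} already used knots in $S^1\times S^2$ in a skein induction for their pretzel knots. What is new here is the induction that alternates (1) with (2), and the direct proof of (1). We use no result proved in \cite{GL23}, and we neither need nor reprove its general construction of cobordism maps.

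\subsection{Organization.} Section \ref{sec: prelim} collects the formal properties of sutured instanton homology that we use. Section \ref{sec: band} proves the inequality behind (1), and Section \ref{sec: thin} contains the count behind (2) and (3). In Section \ref{sec: end} we prove the two theorems, and note that the bridge index bound also follows from Section \ref{sec: band}.

\section{Preliminaries}\label{sec: prelim}

Closed $3$-manifolds are connected and oriented, and knots are oriented and null-homologous. Maps in sutured instanton homology are defined up to non-zero scalars \cite{BS15}, and identities between them are meant in this sense. This is harmless, since we only draw conclusions about kernels and images.

\subsection{The minus version and its torsion}
Let $K\subset Y$ be a knot with complement $M$, meridian $\mu$ and Seifert longitude $\lambda$. Let $\Gamma_n$ and $\Gamma_\mu$ be the sutures on $\partial M$ formed by two curves of class $\pm(\lambda-n\mu)$ and $\pm\mu$, respectively. Put
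$$\bG^K_n=SHI(-M,-\Gamma_n)\quad{\rm and}\quad KHI(Y,K)=SHI(-M,-\Gamma_\mu).$$
We suppress the reversal of orientation from the notation, here and for $I^\sharp(Y)$. It does not affect dimensions, and the mirror of an alternating knot is alternating.

There are two commuting bypass maps $\psi_\pm:\bG^K_n\to\bG^K_{n+1}$. By definition \cite{Li21b}, $KHI^-(Y,K)$ is the direct limit of the $\bG_n^K$ under $\psi_-$, and $U$ is induced by $\psi_+$. Both $KHI$ and $KHI^-$ have a relative $\Z_2$-grading. They also have an Alexander grading, written as a third argument, which is determined by the relative homology class of a Seifert surface. A contact $2$-handle attached along $\mu$ induces a map
$$F^-_K:KHI^-(Y,K)\to I^\sharp(Y).$$

\begin{prop}[{\cite{Li21b,GLW24}; see also \cite[Section 2.2]{LY22a} and \cite{LY21b}}]\label{prop: basic}
The $\C[U]$-module $KHI^-(Y,K)$ is finitely generated. If it is graded by a Seifert surface of genus $g$, then the following hold.
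\begin{enumerate}[(1)]
\item For each $i$ there is an exact triangle
$$\cdots\to KHI^-(Y,K,i+1)\xrightarrow{U}KHI^-(Y,K,i)\xrightarrow{\pi}KHI(Y,K,i)\xrightarrow{\partial}KHI^-(Y,K,i+1)\to\cdots.$$
The maps $U,\pi,\partial$ are homogeneous for the $\Z_2$-gradings, and the sum of their degrees is odd.
\item For $i\leq-g$, the map $F_K^-$ restricts to an isomorphism $KHI^-(Y,K,i)\to I^\sharp(Y)$.
\end{enumerate}
\end{prop}

The triangle is a limit of bypass triangles \cite{BS22}. These are instances of Floer's surgery triangle, which accounts for the odd total degree. Some of the references assume that $M$ is irreducible. The general case follows because a closed summand $Y'$ only contributes a tensor factor $I^\sharp(Y')$; see \cite[Section 2.2]{LY22a}.

\begin{defn}
The pair $(Y,K)$ is \emph{thin mod $2$} if, for some Seifert surface, the sum of the Alexander grading and the $\Z_2$-grading is constant modulo $2$ on $KHI(Y,K)$.
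\end{defn}

\begin{lem}\label{lem: algebra}
Let $K\subset Y$ be a knot.
\begin{enumerate}[(1)]
\item If $\dim KHI(Y,K)=\dim I^\sharp(Y)$, then $\ord(Y,K)=0$.
\item If $(Y,K)$ is thin mod $2$, then $\ord(Y,K)\neq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition \ref{prop: basic}(2), the module $KHI^-(Y,K)$ has rank $\dim I^\sharp(Y)$. If it has $s$ cyclic torsion summands, the exact triangle gives
$$\dim KHI(Y,K)=\dim{\rm coker}\,U+\dim\ker U=\dim I^\sharp(Y)+2s.$$

(2) Assume that the torsion order is $2$. Choose a torsion element $x$ with $Ux\neq0$, homogeneous for both gradings, say in Alexander grading $i$. If $x=Ux'$, then $x'$ is torsion and $U^2x'\neq0$, which is impossible. Hence $\pi(x)$ is a non-zero element of $KHI(Y,K,i)$. Since $U^2x=0$, we also have $Ux=\partial y$ for a non-zero homogeneous $y\in KHI(Y,K,i-2)$. The $\Z_2$-gradings of $\pi(x)$ and $y$ differ by $\deg\pi+\deg\partial-\deg U$, which is odd, while their Alexander gradings differ by $2$. This contradicts thinness.
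\end{proof}

\subsection{Gluing maps and interior handles}\label{subsec: maps}
We use two kinds of maps from \cite{BS16,Li21a}.

First, gluing a contact manifold with convex boundary to a sutured manifold, matching dividing curves with sutures, induces a \emph{gluing map}. It depends only on the isotopy class of the contact structure, respects composition, and is the identity for an invariant collar. The sutured manifold may be disconnected, in which case its homology is the tensor product over the components. The maps $\psi_\pm$, and those defining $F_K^-$, are gluing maps.

Second, attaching $4$-dimensional handles along the interior of a sutured manifold induces a \emph{handle map}. It depends only on the resulting cobordism, respects composition, and is the identity for a product. In particular, disjoint handles may be attached in either order, and a cancelling pair induces the identity. Handle maps commute with gluing maps, and they preserve the grading given by a surface disjoint from the attaching regions.

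Consequently, handles attached inside a knot complement, without changing the Seifert longitude, induce a $\C[U]$-linear map on $KHI^-$. The maps $F^-_K$ intertwine it with the map that the same handles induce on $I^\sharp$.

\subsection{A pairing for connected sums}
The next map is a variant of one from \cite{GLW24}, which is also used in \cite{GL23}. We define it by a Legendrian connected sum, because the properties we need are then immediate. Write $\mathbb{U}$ for the unknot in any $3$-manifold. For $\mathbb{U}\subset S^3$, let $\mathbf 1$ be the generator of $\bG^{\mathbb{U}}_1\cong\C$. Its image in $KHI^-(S^3,\mathbb{U})$, also written $\mathbf 1$, lies in Alexander grading $0$.

\begin{lem}\label{lem: rho}
Let $K\subset Y$ and $J\subset Z$ be knots. Every $y\in KHI^-(Z,J)$ determines a $\C[U]$-linear map
$$\rho_y:KHI^-(Y,K)\to KHI^-(Y\#Z,K\#J),$$
with the following properties.
\begin{enumerate}[(1)]
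\item $\rho_{Uy}=U\circ\rho_y$.
\item $F\circ\rho_y=\rho_{F(y)}$, where $F$ denotes the maps induced by handles attached in the complement of $J$.
\item If $(Z,J)=(S^3,\mathbb{U})$, then $\rho_{\mathbf 1}$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Regard the tubular neighborhoods $N(K)$ and $N(J)$ as standard neighborhoods of Legendrian knots with contact framings $-n$ and $-l$, so that their dividing sets are $\Gamma_n$ and $\Gamma_l$. In this description, $\psi_+$ and $\psi_-$ are the gluing maps for the layers between such a neighborhood and standard neighborhoods of the two stabilizations of its core \cite{EVZ17,Li21b}.

Form the Legendrian connected sum $K\#J\subset N(K)\#N(J)$, which has contact framing $-n-l+1$ \cite{EH03}. Let $Q$ be the complement in $N(K)\#N(J)$ of its standard neighborhood. Gluing $Q$ to the complements of $K$ and $J$ produces the complement of $K\#J$ in $Y\#Z$, so we obtain a gluing map
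$$\rho:\bG^K_n\otimes\bG^J_l\to\bG^{K\#J}_{n+l-1}.$$
Stabilizing either summand is the same as stabilizing the sum. Therefore
$$\rho\circ(\psi_\pm\otimes{\rm id})=\psi_\pm\circ\rho=\rho\circ({\rm id}\otimes\psi_\pm),$$
all three being gluing maps for the same contact manifold. It follows that $\rho_y(x)=\rho(x\otimes y)$ passes to the direct limits, is $\C[U]$-linear, and satisfies (1). Property (2) holds because handle maps commute with gluing maps.

For (3), take $l=1$. Give the complement of $J$ the contact structure that completes $N(J)$ to the standard tight $S^3$, with $J$ the Legendrian unknot of $tb=-1$. Adding this contact solid torus as a new component induces $x\mapsto x\otimes\mathbf 1$. Connected sum with this unknot does not change a Legendrian knot, so the union of the solid torus with $Q$ is an invariant collar. Hence $\rho(x\otimes\mathbf 1)=x$.
\end{proof}

\section{The band attachment lemma}\label{sec: band}

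Let $\beta$ be a band attached to an oriented link $L\subset Y$, compatibly with the orientation. Thicken the core of $\beta$, transversely to $\beta$, to a thin disk $D$ containing the core in its interior. Then $D$ meets $L$ in two points of opposite sign. We call $c=\partial D$, framed by $D$, the \emph{circle of $\beta$}. We write $Y_c\cong Y\#(S^1\times S^2)$ for the result of surgery on $c$, and regard $L$ as a link in $Y_c$.

\begin{prop}\label{prop: band}
Let $c$ be the circle of a band attached to a knot $K\subset Y$. Then multiplication by $U$ is a composition of $\C[U]$-linear maps
$$KHI^-(Y,K)\to KHI^-(Y_c,K)\to KHI^-(Y,K).$$
In particular, $\ord(Y,K)\leq\ord(Y_c,K)+1$.
\end{prop}

The proof uses a second surgery curve. Choose a properly embedded arc in $D$ separating the two points of $D\cap K$. Thicken it, transversely to $D$, to a thin disk $E$ that contains the arc in its interior and misses $K$. Let $c'=\partial E$, framed by $E$. Thus $c'$ encircles $D$ without meeting it. Both $c$ and $c'$ have linking number zero with $K$, so surgery on them preserves the Seifert longitude.

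Let $m$ and $m'$ be small $0$-framed meridians of $c$ and $c'$. A $2$-handle along either meridian undoes the corresponding surgery. This gives a commutative square
\begin{equation}\label{eq: square}
\vcenter{\xymatrix{
KHI^-(Y_{c\cup c'},K)\ar[rr]^{F_m}\ar[d]_{F_{m'}}&&KHI^-(Y_{c'},K)\ar[d]^{F_{m'}}\\
KHI^-(Y_c,K)\ar[rr]^{F_m}&&KHI^-(Y,K).
}}
\end{equation}
Now view $c'$ as a dotted circle. That is, $Y_{c'}$ results from attaching a $4$-dimensional $1$-handle to $Y$ along two balls $P_1,P_2$ on the two sides of $E$, and whatever crossed $E$ runs over this handle. The balls miss $K$, so we have a handle map
$$h:KHI^-(Y,K)\to KHI^-(Y_{c'},K).$$
The curve $m'$ crosses $E$ once. Its $2$-handle therefore cancels the $1$-handle, and
\begin{equation}\label{eq: cancel}
F_{m'}\circ h={\rm id}.
\end{equation}

We first treat the \emph{model case}, in which $Y=S^3$, the knot bounds a flat disk $\Delta$, and $\beta$ is a neighborhood of a chord of $\Delta$. Here the knot, $c$ and $c'$ form the Borromean rings. Write $(Z_2,B)$ and $(Z_1,\mathbb{U})$ for the pairs in the top row of \eqref{eq: square}. The second knot is an unknot because $E$ misses it.

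\begin{lem}\label{lem: model}
In the model case, there is $\nu\in KHI^-(Z_2,B)$ with $F_m(\nu)=U\cdot h(\mathbf 1)$.
\end{lem}

\begin{proof}
The disk $\Delta$ misses $c$ and meets $c'$ in two points of opposite sign. Tubing it along an arc of $c'$ gives a Seifert surface $T$ of genus one that misses $c$, $c'$ and $m$. Grade by $T$ in both $Z_2$ and $Z_1$. We obtain a commutative square
$$\xymatrix{
KHI^-(Z_2,B,-1)\ar[rr]^{F_m}\ar[d]_{F^-_B}&&KHI^-(Z_1,\mathbb{U},-1)\ar[d]^{F^-_{\mathbb{U}}}\\
I^\sharp(Z_2)\ar[rr]^{F_m}&&I^\sharp(Z_1),
}$$
whose vertical maps are isomorphisms by Proposition \ref{prop: basic}(2). The curve $c$ bounds the disk $D$ in $Z_1$. Once the knot is forgotten, $Z_2$ is therefore obtained from $Z_1$ by a $1$-handle that $m$ cancels. As in \eqref{eq: cancel}, the bottom map has a right inverse. Hence the top map is onto.

It remains to see that $U\cdot h(\mathbf 1)$ lies in grading $-1$. This is true for the grading given by a spanning disk that misses $E$ and the balls $P_i$, since $h$ preserves that grading. The first homology of the complement of $\mathbb{U}\subset Z_1$ is generated by the meridians of $\mathbb{U}$ and $c'$. Both this disk and $T$ meet these meridians $1$ and $0$ times, respectively. So the two surfaces are homologous and give the same grading.
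\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: band}]
We reduce to the model case. The $1$-handle cuts $D$ into two disks $D_1$ and $D_2$, where $D_i$ meets $K$ once and meets $P_i$ in an arc of its boundary. Let $\kappa$ be an arc of $K$ joining $D_1$ to $D_2$, and let $N\subset Y$ be a regular neighborhood of
$$P_1\cup D_1\cup\kappa\cup D_2\cup P_2.$$
Then $N$ is a ball meeting $K$ in an unknotted arc. It contains both feet of the $1$-handle, and the curves $c$ and $m$ stay within $N$ and that handle.

Inside $N$ we see only two oppositely oriented meridian disks of $K$, each with a ball attached to its edge. The two balls are glued so as to join the disks into the oriented disk $D$. Up to diffeomorphism, this configuration does not depend on $Y$, $K$ or $\beta$, so it is that of the model case. Cutting along $\partial N$ thus gives
$$(Y,K)=(Y,K)\#(S^3,\mathbb{U}),\quad (Y_{c'},K)=(Y,K)\#(Z_1,\mathbb{U}),\quad (Y_{c\cup c'},K)=(Y,K)\#(Z_2,B).$$
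The handles defining $h$ and the top map $F_m$ of \eqref{eq: square} are those of the model case, attached in the second summand. The curve $m'$ may leave $N$, but for it we only use \eqref{eq: square} and \eqref{eq: cancel}.

Lemmas \ref{lem: rho} and \ref{lem: model} now give
$$F_m\circ\rho_\nu=\rho_{F_m(\nu)}=U\circ\rho_{h(\mathbf 1)}=U\circ h\circ\rho_{\mathbf 1}=U\circ h.$$
By \eqref{eq: square} and \eqref{eq: cancel},
$$F_m\circ(F_{m'}\circ\rho_\nu)=F_{m'}\circ F_m\circ\rho_\nu=U\circ F_{m'}\circ h=U,$$
which is the required factorization.

Finally, let $k=\ord(Y_c,K)$, and let $x\in KHI^-(Y,K)$ be torsion. Then $F_{m'}\rho_\nu(x)$ is torsion, so $U^k$ annihilates it. Applying $F_m$ gives $U^{k+1}x=0$.
\end{proof}

\section{Resolutions of an alternating knot}\label{sec: thin}

For a link $L\subset Y$ with $|L|$ components, $KHI(Y,L)$ is defined using two meridional sutures on each component. Put
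$$e(Y,L)=2^{1-|L|}\dim KHI(Y,L).$$
We quote three known facts.

\begin{enumerate}[(a)]
\item Let $L'$ be obtained from $L$ by surgery on a band with circle $c$. Kronheimer and Mrowka \cite[proof of Theorem 3.1]{KM10b} show, by decomposing along a product annulus, that $\dim KHI(Y_c,L)$ equals $\dim KHI(Y,L')$ if $|L'|=|L|+1$, and equals $4\dim KHI(Y,L')$ if $|L'|=|L|-1$. In both cases,
$$e(Y_c,L)=2\,e(Y,L').$$

\item By Xie's rank inequality \cite{Xie18}, $e(S^3,L)$ is at most the rank of the reduced Khovanov homology of $L$. If $L$ has a connected alternating diagram, that rank is $\det(L)$ \cite{Lee05,MO08}, and so
$$e(S^3,L)\leq\det(L).$$

\item The graded Euler characteristic of $KHI(Y,K)$ is the Alexander polynomial. Precisely, it agrees with that of sutured Floer homology \cite[Theorem 1.2]{LY21a}, which is the torsion of the knot complement relative to a meridian \cite{FJR11}. Suppose the exterior $X$ of a Seifert surface $S$ has $H_2(X)=0$ and $H_1(X)$ free. Computing the torsion by cutting along $S$ then gives, up to a factor $\pm t^k$,
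$$\sum_i\chi\big(KHI(Y,K,i)\big)\,t^i=\det(t\,\iota_+-\iota_-),$$
where $\iota_\pm:H_1(S)\to H_1(X)$ are the two push-offs.
\end{enumerate}

Now let $K\subset S^3$ be an alternating knot. Apply Seifert's algorithm to an alternating diagram, and let $S$ be the resulting surface, of genus $g$. The Seifert graph has a vertex for each Seifert circle and an edge for each crossing. Choose a spanning tree, and number the $2g$ crossings outside it.

Let $a_i\subset S$ be the arc cutting across the twisted strip at the $i$-th crossing. A neighborhood of $a_i$ in $S$ is a band attached to $K$ with core $a_i$, and surgery on this band is the oriented resolution of the crossing. Let $c_i=\partial D_i$ be its circle. The disks $D_i$ are disjoint, and $D_i\cap S=a_i$. For $0\leq j\leq2g$, define:
\begin{itemize}
\item $Y_j\cong\#^j(S^1\times S^2)$, the result of surgery on $c_1,\dots,c_j$, which still contains $K$ and $S$;
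\item $S_j\subset S^3$, the surface $S$ cut along $a_1,\dots,a_j$, and its boundary $L_j$.
\end{itemize}
Resolving crossings keeps a diagram alternating, and the crossings of the tree are never resolved. Hence $S_j$ is connected and $L_j$ has a connected alternating diagram. The surface $S_{2g}$ is a disk, so $L_{2g}$ is the unknot.

\begin{lem}\label{lem: thin}
For $0\leq j\leq 2g$, the pair $(Y_j,K)$ is thin mod $2$, and $\dim KHI(Y_j,K)=2^j\det(L_j)$.
\end{lem}

\begin{proof}
Applying (a) $j$ times and then (b), we find
\begin{equation}\label{eq: upper}
\dim KHI(Y_j,K)=2^j\,e(S^3,L_j)\leq2^j\det(L_j).
\end{equation}

For $i\leq j$, the disk $D_i$ caps off to a sphere in $Y_j$ that meets $S$ only in $a_i$. Cutting along these spheres and filling in balls turns $(Y_j,S)$ into $(S^3,S_j)$. So the exterior $X$ of $S$ in $Y_j$ is the exterior of $S_j$ in $S^3$ with $j$ three-dimensional $1$-handles attached. In particular, $H_2(X)=0$ and $H_1(X)$ is free. Intersection numbers with the spheres give a commutative diagram with exact rows
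$$\xymatrix{
0\ar[r]&H_1(S_j)\ar[r]\ar[d]^{\iota_\pm}&H_1(S)\ar[r]\ar[d]^{\iota_\pm}&\Z^j\ar[r]\ar@{=}[d]&0\\
0\ar[r]&H_1(S^3-S_j)\ar[r]&H_1(X)\ar[r]&\Z^j\ar[r]&0.
}$$
By (c), the graded Euler characteristic of $KHI(Y_j,K)$ is therefore $(t-1)^j\Delta_{L_j}(t)$, up to a unit.

At $t=-1$ this polynomial has absolute value $2^j\det(L_j)$. On the other hand, its value there counts a homogeneous basis of $KHI(Y_j,K)$ with signs, the sign being given by the parity of the sum of the two gradings. Comparing with \eqref{eq: upper}, we see that \eqref{eq: upper} is an equality and that all the signs agree.
\end{proof}

\section{Torsion order, Dehn surgeries, and bridge index}\label{sec: end}

\begin{proof}[Proof of Theorem \ref{thm: torsion}]
We show that $\ord(Y_j,K)\leq1$ by descending induction on $j$. Since $L_{2g}$ is the unknot, Lemma \ref{lem: thin} gives $\dim KHI(Y_{2g},K)=2^{2g}$. This is also the dimension of $I^\sharp(\#^{2g}(S^1\times S^2))$ \cite{Sca15}. By Lemma \ref{lem: algebra}(1), $\ord(Y_{2g},K)=0$.

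Suppose that $\ord(Y_{j+1},K)\leq1$. Since $Y_{j+1}=(Y_j)_{c_{j+1}}$, Proposition \ref{prop: band} gives $\ord(Y_j,K)\leq2$. Lemma \ref{lem: thin} and Lemma \ref{lem: algebra}(2) exclude the value $2$. This completes the induction, and the case $j=0$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Combine Theorem \ref{thm: torsion} with Proposition \ref{prop: LY}.
\end{proof}

The bridge index bound was not needed above. If one does invoke the connected sum formula, it follows from Proposition \ref{prop: band} by the argument of \cite{JMZ20}.

\begin{cor}[{\cite[Theorem 1.7]{GL23}}]
A knot $K\subset S^3$ of bridge index $b$ satisfies $\ord(K)\leq b-1$.
\end{cor}

\begin{proof}
Let $\overline K$ be the reversed mirror of $K$. Surgery on $b-1$ disjoint bands turns $K\#\overline K$ into the $b$-component unlink \cite{JMZ20}, whose $KHI$ has dimension $2^{b-1}$. Let $Y\cong\#^{b-1}(S^1\times S^2)$ be the result of surgery on the circles of these bands. Fact (a) of Section \ref{sec: thin} gives
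$$\dim KHI(Y,K\#\overline K)=2^{b-1}=\dim I^\sharp(Y).$$
Lemma \ref{lem: algebra}(1) and $b-1$ applications of Proposition \ref{prop: band} show that $\ord(K\#\overline K)\leq b-1$. By \cite[Theorem 1.1]{GZ23}, the module $KHI^-(S^3,K\#\overline K)$ is the derived tensor product of $KHI^-(S^3,K)$ and $KHI^-(S^3,\overline K)$ over $\C[U]$. The second factor has a free summand, so the product contains $KHI^-(S^3,K)$ as a summand.
\end{proof}

\end{document}
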